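\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}
\newproof{proof}{{\bf Proof}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Unconditional uniqueness and sharp grow-up rate of solutions for a sublinear pseudoparabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
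We prove the comparison principle for $\partial_tu-\Delta\partial_tu=\Delta u+V(x,t)u^p$ in $\R^n$ for every $0<p<1$ and every locally bounded potential $V\geq0$. No lower bound or growth condition is imposed on the potential or on the solutions. It follows that a non-zero initial value admits at most one non-negative solution, and that a solution with zero initial value is determined by the time at which it leaves zero. For an arbitrary measurable potential the same holds among locally bounded solutions. A counterexample shows that this last restriction is necessary when $n\geq2$. It is not needed when $n=1$, nor for the heat equation. For potentials of power type we obtain matching upper and lower pointwise bounds and the limiting profile of the solution.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns non-negative solutions of the Cauchy problem
\begin{align}\label{Main}
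\begin{cases}
\partial_tu-\Delta\partial_tu=\Delta u+V(x,t)u^p&x\in\R^n,\ 0<t<T,\\
u(x,0)=u_0(x)&x\in\R^n,
\end{cases}
\end{align}
where $n\geq1$, $0<p<1$, $0<T\leq\infty$, and $V,u_0\geq0$ are Borel functions. We also treat the heat equation
\begin{align}\label{Heat}
\partial_tu=\Delta u+V(x,t)u^p,\qquad u(x,0)=u_0(x),
\end{align}
which describes the behavior of (\ref{Main}) for large times.

Pseudoparabolic equations arise, for example, in the theory of seepage in fissured rocks \cite{BZK}. With a sublinear source the delicate question is uniqueness, since $u^p$ is not Lipschitz continuous at $0$. For $V=1$ it was answered by Aguirre and Escobedo \cite{AE} for (\ref{Heat}). For (\ref{Main}) with $V=1$, bounded solutions were constructed by Cao, Yin and Wang \cite{CYW}, and their uniqueness was settled by Khomrutai \cite{K1}.

The work closest to ours is Khomrutai's paper \cite{K2}. It proves comparison, and uniqueness for $u_0\neq0$, among continuous solutions of polynomial growth, provided that
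\begin{align}\label{Old}
\underline\vartheta\lambda(t)|x|^\sigma\one_{\{|x|\geq1\}}\leq V(x,t)\leq\overline\vartheta\lambda(t)|x|^\sigma,\qquad 0<p<\eps_0\,\underline\vartheta/\overline\vartheta.
\end{align}
Here $\lambda>0$ is continuous, $\eps_0\leq1$ is a constant, and $\sigma\geq0$, with $\sigma\notin(0,1)$ if $n=1$. The whole range $0<p<1$ is stated there for $V=\lambda(t)|x|^\sigma$, and the restriction on $p$ in (\ref{Old}) is asserted to be optimal. For potentials depending on both variables, solutions with $u_0=0$ are classified under a further one-sided condition on the time dependence of $V$. The critical and subcritical grow-up rates are found up to a factor $t^\eps$.

For (\ref{Heat}), Loayza and Majdoub \cite{LM} recently obtained comparison, classification and the large-time profile for bounded solutions with $V=|x|^{-\gamma}$, $0<\gamma<\min\{2,n\}$. This extends a result of Ioku and Nitta described in \cite{LM}. In the elliptic case, Verbitsky \cite{V} proved uniqueness for arbitrary coefficients when the Green kernel is quasi-metric or quasi-metrically modifiable. All these proofs rest on pointwise estimates of solutions or of the potential which match one another. For (\ref{Main}) with a general $V$, no such estimates are available.

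We now describe our results. Section \ref{Sec:Pre} shows that non-negative weak solutions are mild solutions as soon as $(1-\Delta)^{-1}u_0$ is defined. Thus positivity replaces the exponential growth restriction in Rundell's uniqueness class for the linear equation \cite{R}. In Section \ref{Sec:Ex} we construct global solutions when
\begin{align}\tag{H1}\label{H1}
V(x,t)\leq\lambda(t)e^{\beta|x|},\quad u_0(x)\leq Ce^{\alpha|x|},\qquad\alpha<1,\quad\beta<1-p,
\end{align}
with $\lambda$ locally bounded. Both exponents are sharp.

The main result is Theorem \ref{Thm:Comp} in Section \ref{Sec:Comp}. Let $V$ be locally bounded, and let $u$ be a supersolution and $v$ a subsolution with ordered initial values. Then $v\leq u$ if and only if
\begin{align}\tag{H2}\label{H2}
u>0\quad\text{a.e. on }\{Vv>0\}.
\end{align}
This condition is automatic when $u_0\neq0$. Hence neither hypothesis in (\ref{Old}) is needed, and no growth condition is needed either. The optimality assertion of \cite{K2} rests on an incorrect example, see Remark \ref{Rem:Wrong}. Local boundedness of $V$ can be replaced by local boundedness of the solutions. If $n=1$, or for (\ref{Heat}), both can be dropped. In particular, the comparison principle of \cite{LM} extends to arbitrary potentials and unbounded solutions.

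In Section \ref{Sec:Zero} we classify the solutions with $u_0=0$, with no condition on the time dependence of $V$. We also show that for every $n\geq2$ uniqueness can fail when neither $V$ nor the solutions are locally bounded. In Section \ref{Sec:Asy} we remove the factor $t^\eps$ from the grow-up rates and identify the limiting profile.

Like \cite{LM,V}, the proof of Theorem \ref{Thm:Comp} compares two solutions through their ratio. We do not bound the ratio beforehand. Instead we consider the potentials $w_k$ generated by the source on the sets $\{v>m_ku\}$, where $m_k$ grows doubly exponentially. For the heat equation the domination principle gives $w_k\leq Cm_k^{p-1}w_{k+1}$. The use of that principle for nonlinear integral inequalities goes back to Grigor'yan and Verbitsky \cite{GV}. The pseudoparabolic kernel does not satisfy it, and we replace it by a local energy estimate. Each step then costs one application of $(1-\Delta)^{-1}$. We show that $N$ steps cost at most $C^NN!$, which is negligible against the gain $(m_0\cdots m_{N-1})^{p-1}$.

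\section{Preliminaries}\label{Sec:Pre}

\subsection{Notation}

We put $q=1/(1-p)$, $Q_T=\R^n\times[0,T)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The open ball with center $x$ and radius $r$ is $D(x,r)$. Functions are Borel, and non-negative unless they are differences or test functions. The potential $V$ is finite, but solutions may take the value $\infty$, and $0\cdot\infty=0$. By $u_0\neq0$ we mean that $u_0>0$ on a set of positive measure. We write $f\sim g$ if $cg\leq f\leq Cg$ with positive constants $c,C$.

\subsection{The Bessel potential and the Green operator}

Let $\CB=(1-\Delta)^{-1}$. The power $\CB^j$, $j>0$, is convolution with the radially decreasing probability density
\begin{align}\label{Bj}
B_j(x)=\frac1{\Gamma(j)}\int_0^\infty s^{j-1}e^{-s}(4\pi s)^{-n/2}e^{-|x|^2/4s}\,ds.
\end{align}
The kernel $B=B_1$ has the classical behavior \cite{AS}
\begin{align}\label{Basym}
B(x)\sim\psi(x):=\langle x\rangle^{\frac{1-n}2}e^{-|x|}\quad(|x|\geq1),\qquad B(x)\sim\xi(|x|)\quad(|x|\leq2),
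\end{align}
where $\xi(r)=1$, $\log(4/r)$, $r^{2-n}$ for $n=1$, $n=2$, $n\geq3$ respectively. The Green operator is $\CG(t)=e^{-t}e^{t\CB}$. For $g=g(x,t)$ we set
\[
\CS g(t)=\int_0^t\CG(t-s)\CB g(s)\,ds,\qquad\CK g(t)=\int_0^t\CB g(s)\,ds,\qquad\CH=\sum_{j\geq1}\CK^j.
\]
By Tonelli's theorem,
\begin{align}\label{Kj}
\CK^{j+1}g(t)=\int_0^t\frac{(t-s)^j}{j!}\CB^{j+1}g(s)\,ds,\qquad\CH g(t)=\int_0^te^{(t-s)\CB}\CB g(s)\,ds.
\end{align}
So $\CH g$ is non-decreasing in $t$. With $F(t)=\int_0^tg(s)\,ds$ and $\CL=\CB(I+\CH)$ we have
\begin{align}\label{Near}
\CK g=\CB F\leq\CH g\leq e^{t\CB}\CB F,\qquad\CH g=\CL F.
\end{align}

\begin{lemma}\label{Lem:Far}
There is $C=C(n)$ with the following properties.
\begin{enumerate}
\item[(1)] $B_j(x)\leq CB(x)$ for all $j\geq1$ and $|x|\leq2$.
\item[(2)] Let $0<r\leq2$ and $0<\rho\leq1$. If $g(\cdot,s)=0$ in $D(x_0,r+\rho)$ for all $s$, then
\[
\CH g(x,t)\leq C\rho^{-n}\CH g(x_0,t)\qquad(x\in D(x_0,r)).
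\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B_j(x)=b_j(|x|)$. By (\ref{Bj}), $-b_j'(r)/b_j(r)=\frac r2\int s^{-1}d\pi_j$, where $\pi_j$ is the probability measure proportional to $s^{j-1-n/2}e^{-s-r^2/4s}ds$. For $j\geq1$ the density of $\pi_j$ with respect to $\pi_1$ is non-decreasing. Chebyshev's correlation inequality therefore gives $-b_j'/b_j\leq-b_1'/b_1$, that is,
\[
b_j(r)/b_j(r')\leq b_1(r)/b_1(r')\qquad(0<r\leq r').
\]
Part (1) follows with $r'=2$, because $b_j(2)\leq|D(0,2)|^{-1}$. With $r'=r+2$ and (\ref{Basym}) we get $b_j(r)\leq C\rho^{-n}b_j(r+2)$ for $r\geq\rho$. In (2), a point $y$ with $g(y,s)>0$ satisfies $|x-y|\geq\rho$ and $|x_0-y|\leq|x-y|+2$. Hence $B_j(x-y)\leq C\rho^{-n}B_j(x_0-y)$, and (\ref{Kj}) gives (2).\qed
\end{proof}

The next lemma will take the place of a growth condition.

\begin{lemma}\label{Lem:Fact}
For $0<t<t'<T$ and $N\geq1$,
\[
\CL^N\CH g(x,t)\leq N!\,\big(\sqrt{t'}-\sqrt t\big)^{-2N}\CH g(x,t').
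\]
\end{lemma}

\begin{proof}
Since $I+\CH=\sum_{j\geq0}\CK^j$, we have $\CL^N\CH=\CB^N(I+\CH)^{N+1}\CK$. Thus
\[
\CL^N\CH g(t)=\int_0^t\sum_{j\geq0}\binom{N+j}j\frac{(t-s)^j}{j!}\CB^{N+j+1}g(s)\,ds.
\]
Let $b=(\sqrt{t'}-\sqrt t)^2$. By the binomial theorem,
\[
\binom{N+j}j^2(t-s)^jb^N\leq\big(\sqrt{t-s}+\sqrt b\big)^{2(N+j)}\leq(t'-s)^{N+j}.
\]
Therefore
\[
\binom{N+j}j\frac{(t-s)^j}{j!}=\frac{N!}{(N+j)!}\binom{N+j}j^2(t-s)^j\leq\frac{N!}{b^N}\,\frac{(t'-s)^{N+j}}{(N+j)!}.
\]
Summing over $j$ and using (\ref{Kj}) proves the lemma.\qed
\end{proof}

For $f\geq0$ on $\R^n$ we use the energy norm
\[
\|f\|_*=\Big(\int f\,\CB f\,dx\Big)^{1/2}=\|B_{1/2}*f\|_{L^2}\in[0,\infty].
\]
It is monotone and countably subadditive, and $\|f\|_*\leq\|f\|_{L^2}$. Moreover,
\begin{align}\label{En1}
\int f\,e^{t\CB}\CB h\,dx\leq e^t\|f\|_*\|h\|_*,\qquad\int f\,dx\leq C\|f\|_*\quad\text{if $f=0$ outside a ball of radius $2$}.
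\end{align}
The first bound follows from the Cauchy--Schwarz inequality, and the second from $B\geq c$ on $D(0,4)$. By the symmetry of $B$,
\begin{align}\label{En2}
\Big\|\int_0^tg(s)\,ds\Big\|_*^2=2\int_0^t\!\!\int g\,\CK g\,dx\,ds.
\end{align}

\subsection{Mild and weak solutions}

\begin{definition}
Let $\CM u=\CG(t)u_0+\CS(Vu^p)$. A function $u\geq0$ is a \textbf{supersolution} of (\ref{Main}) if $u\geq\CM u$ on $Q_T$. It is a \textbf{subsolution} if $u\leq\CM u$ on $Q_T$ and $\CM u<\infty$ a.e. It is a \textbf{solution} if it is both. For (\ref{Heat}) we replace both $\CG(t)$ and $\CG(t)\CB$ by $e^{t\Delta}$ in these definitions.
\end{definition}

The mild and the s-mild super- and subsolutions of \cite{K2} belong to these classes. With $\mu=e^tu$ and $W=e^{(1-p)t}V$ we have
\begin{align}\label{Mmu}
e^t\CM u=e^{t\CB}u_0+\CH(W\mu^p).
\end{align}
The kernel of $\CS$ is strictly positive, and a supersolution with $u_0\neq0$ is positive for $t>0$.

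We call $u\geq0$ a \textbf{weak solution} if $u,Vu^p\in L^1_{loc}(Q_T)$ and
\[
\iint\big[u\,(\partial_t\varphi-\Delta\partial_t\varphi+\Delta\varphi)+Vu^p\varphi\big]dx\,dt+\int u_0\,(\varphi-\Delta\varphi)(\cdot,0)\,dx=0\qquad(\varphi\in C_c^\infty(Q_T)).
\]
Non-negative classical solutions are weak solutions. So are locally bounded solutions in the above sense, since by (\ref{Mmu}) they satisfy $\mu=u_0+\CK(\mu+W\mu^p)$.

\begin{proposition}\label{Prop:Rep}
If $\int u_0\psi\,dx<\infty$, then every weak solution of (\ref{Main}) agrees a.e.\ with a solution.
\end{proposition}

\begin{proof}
Let $X=L^1(\psi\,dx)$, let $0\leq\phi\in C_c^\infty(\R^n)$, and let $\chi_R=\chi(\cdot/R)$ be standard cut-off functions increasing to $1$. Since $|\CB\phi|+|\nabla\CB\phi|\leq C\psi$, the functions $(1-\Delta)(\chi_R\CB\phi)$ are bounded by $C\psi$ and converge pointwise to $\phi$. Testing with $\chi_R\CB\phi$ gives two facts about $z\in X$:
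\begin{enumerate}
\item[(i)] if $(1-\Delta)z\leq0$, then $z\leq0$;
\item[(ii)] if $(1-\Delta)z=F$ with $0\leq F\in L^1_{loc}$, then $z=\CB F$.
\end{enumerate}

For a.e.\ $t$, the weak formulation gives
\[
(1-\Delta)(\mu(t)-u_0)=F(t):=\int_0^t(\mu+W\mu^p)\,ds.
\]
Let $0\leq f\leq F(t)$ be bounded with compact support, and put $z=(\CB f+u_0-\mu(t))_+$. Then $z\leq\CB f+u_0\in X$. Kato's inequality \cite{Kato}, namely $\Delta y_+\geq\one_{\{y>0\}}\Delta y$ for $y,\Delta y\in L^1_{loc}$, gives $(1-\Delta)z\leq0$. So $z=0$ by (i). Letting $f\uparrow F(t)$, we find that $\CB F(t)\leq\mu(t)<\infty$ a.e., whence $F(t)\in X$. It follows that $\mu(t)\in X$ for a.e.\ $t$. Now (ii) yields $\mu=u_0+\CK(\mu+W\mu^p)$ a.e.

Iterating this identity gives $\mu=e^{t\CB}u_0+\CH(W\mu^p)+h$ a.e., where $h$ is the decreasing limit of $\CK^N\mu$. We have $h=\CK h$ a.e. After replacing $h$ by $\CK h$ this holds everywhere, $h$ is non-decreasing in $t$, and $h(t)<\infty$ a.e.\ for each $t<T$. Suppose that $h=0$ a.e.\ on $Q_{t_0}$, which is vacuously true for $t_0=0$. For $t_0<t<t'<T$, the identity $h=\CK^Nh$ and (\ref{Kj}) give
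\[
h(t)\leq\frac{(t-t_0)^N}{N!}\CB^Nh(t)\leq\Big(\frac{t-t_0}{t'-t}\Big)^Nh(t').
\]
Thus $h=0$ a.e.\ for $t<(t_0+T)/2$. Repeating the argument, $h=0$ a.e. So $u=\CM u$ a.e., and $\CM u$ is a solution.\qed
\end{proof}

\section{Global existence}\label{Sec:Ex}

We use monotone iteration in the following form. Suppose that $\underline u\leq\overline u$, $\underline u\leq\CM\underline u$, and $\CM\overline u\leq\overline u<\infty$ a.e., the first three inequalities holding everywhere. Then, by monotone convergence, $\CM^j\underline u$ increases to a solution between $\underline u$ and $\overline u$. One may always take $\underline u=0$.

\begin{theorem}[Global existence]\label{Thm:Ex}
Assume (\ref{H1}). Then (\ref{Main}) has a positive, locally bounded supersolution on $Q_\infty$, and hence a locally bounded global solution.
\end{theorem}

\begin{proof}
Fix $\gamma$ with $\max\{0,\alpha,\beta q\}<\gamma<1$, and let $\Phi(x)=\int_{S^{n-1}}e^{\gamma x\cdot\theta}d\theta$. Then $\CB\Phi=b\Phi$ with $b=(1-\gamma^2)^{-1}$, and $\Phi\geq c(\gamma')e^{\gamma'|x|}$ for every $\gamma'<\gamma$. So $u_0\leq C\Phi$ and $V\Phi^p\leq C\lambda\Phi$ for some $C>0$. The problem
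\[
y'=(b-1)y+Cb\lambda(t)y^p,\qquad y(0)=C,
\]
is linear in $y^{1-p}$ and has a positive global solution. By the variation of constants formula, $y\Phi$ is a supersolution.\qed
\end{proof}

\begin{lemma}\label{Lem:Sub}
Let $D$ be a ball, $0\leq\kappa<t_1<T$, and let $V'\geq0$ be bounded. There is $c>0$, depending only on $n,p,t_1$ and the radius of $D$, such that
\[
z(x,t)=c\,\Big(\int_\kappa^t\!\!\int_DV'\,dy\,ds\Big)^q\one_{D\times[\kappa,t_1]}(x,t)
\]
is a subsolution of (\ref{Main}) with potential $V'$ and initial value $0$.
\end{lemma}

\begin{proof}
For points of $D$ and times up to $t_1$, the kernel of $\CS$ is at least some $c_1>0$. Since $pq=q-1$, we get $\CS(V'z^p)\geq c_1c^{p-1}q^{-1}z$. Take $c=(c_1/q)^q$.\qed
\end{proof}

\section{Comparison theorem; uniqueness of solutions}\label{Sec:Comp}

\begin{theorem}[Comparison theorem]\label{Thm:Comp}
Let $0<p<1$ and $V\geq0$. Let $u$ be a supersolution and $v$ a subsolution of (\ref{Main}), with initial values $u_0\geq v_0$. Assume one of the following:
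\begin{enumerate}
\item[(a)] $V$ is locally bounded on $Q_T$;
\item[(b)] $\CS(Vv^p)$ is locally bounded on $Q_T$, as is the case when $v$ is a locally bounded solution;
\item[(c)] $n=1$.
\end{enumerate}
Then $v\leq u$ on $Q_T$ if and only if (\ref{H2}) holds. In particular, $v\leq u$ whenever $u_0\neq0$. For the heat equation (\ref{Heat}) the same conclusions hold without any of (a), (b), (c).
\end{theorem}

\begin{proof}
Clearly $v\leq u$ implies (\ref{H2}). Assume (\ref{H2}), and put $\mu=e^tu$, $\omega=e^tv$, $g=W\omega^p$. In the case of (\ref{Heat}), put instead $\mu=u$, $\omega=v$, $W=V$, $\CH=\CS$. In both cases $\omega$ and $\CH g$ are finite a.e.

\smallskip
{\it Step 1. Level sets of the ratio.} Fix $m>1$ and define
\[
m_0=m,\qquad m_{k+1}=m_k^{2/(1+p)},\qquad\delta=1-m^{-(1-p)/(1+p)}\in(0,1).
\]
Then $m_{k+1}^p\leq(1-\delta)m_k$. Let
\[
g_k=g\one_{\{\omega>m_k\mu\}},\qquad w_k=\CH g_k.
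\]
Both sequences are non-increasing in $k$. Since $g\leq m_k^pW\mu^p+g_k$ and $v_0\leq u_0$, the inequalities satisfied by $u$ and $v$ give
\begin{align}\label{C1}
\omega\leq m_k^p\mu+w_k\quad\text{on }Q_T.
\end{align}
It suffices to prove that $g_0=0$ a.e. For then $w_0\equiv0$, so $\omega\leq m^p\mu$, and we let $m\downarrow1$.

Applying (\ref{C1}) with $k+1$ in place of $k$, we obtain
\begin{align}\label{C2}
\delta\omega\leq w_{k+1}\quad\text{on }\{m_k\mu<\omega<\infty\}.
\end{align}
For $i\geq0$ let $E_{k,i}=\{2^im_k\mu<\omega\leq2^{i+1}m_k\mu\}$ and $g_{k,i}=g\one_{E_{k,i}}$. By (\ref{H2}), $g_k=\sum_ig_{k,i}$ a.e. We have $g_{k,i}\leq(2^{i+1}m_k)^pW\mu^p$, and so $\CH g_{k,i}\leq(2^{i+1}m_k)^p\mu$ everywhere. On $E_{k,i}$, (\ref{C2}) gives $\mu\leq(2^im_k\delta)^{-1}w_{k+1}$. Therefore
\begin{align}\label{C3}
\CH g_{k,i}\leq\eps_{k,i}w_{k+1}\quad\text{on }E_{k,i},\qquad\eps_{k,i}:=2^p\delta^{-1}(2^im_k)^{p-1}.
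\end{align}
The numbers $\eps_k:=\sum_i\eps_{k,i}=C(p,m)m_k^{p-1}$ decrease, and $k\eps_k\to0$.

\smallskip
{\it Step 2. The heat equation.} Here the classical domination principle is available: if $\CS f\leq\CS h$ on $\{f>0\}$, then $\CS f\leq\CS h$ everywhere. We recall the reason. By inner regularity we may assume that $f$ vanishes outside a compact set $K$ on which the inequality holds. Let $X$ be space-time Brownian motion, run backward and killed at time $0$, and let $\tau$ be its entrance time in $K$. The strong Markov property gives
\[
\CS f=\E\,\CS f(X_\tau)\leq\E\,\CS h(X_\tau)\leq\CS h.
\]
So (\ref{C3}) holds on all of $Q_T$. Summing over $i$ gives $w_k\leq\eps_kw_{k+1}$. Hence $w_0\leq\eps_0\cdots\eps_{N-1}\CH g\to0$ a.e., and $g_0=0$ a.e.

\smallskip
From now on we consider (\ref{Main}). Put $F_k(t)=\int_0^tg_k(s)\,ds$. Since $\CH g$ is non-decreasing in time, $\CH g(\cdot,t)<\infty$ a.e.\ for every $t<T$.

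\smallskip
{\it Step 3. Locally finite energy.} We show that
\begin{align}\label{C4}
\|\one_DF_0(t)\|_*<\infty\qquad\text{for every ball $D$ and every $t<T$}.
\end{align}
This is the only place where (a), (b) or (c) is used. Since $\CB F_0(t)\leq\CH g(t)$, we have $F_0(t)\in L^1_{loc}$. This gives (\ref{C4}) in case (b), where $\CB F_0(t)$ is locally bounded, and in case (c), where $B$ is bounded.

Assume (a), and suppose that $F_{k+1}(t)\in L^r_{loc}$ for some $r\geq1$. Take $x_0$ with $\CH g(x_0,t)<\infty$, and split $g_{k+1}$ into its parts inside and outside $D(x_0,2)$. The first part contributes an $L^r$ function to $w_{k+1}(t)$, by (\ref{Near}) and Young's inequality. The second contributes a function bounded on $D(x_0,1)$, by Lemma \ref{Lem:Far}. Such points $x_0$ are dense, so $w_{k+1}(t)\in L^r_{loc}$. By (\ref{C2}), $g_k(s)\leq\delta^{-p}W(s)w_{k+1}(t)^p$ a.e.\ for $s\leq t$. Hence $F_k(t)\in L^{r/p}_{loc}$. Starting from $F_N(t)\in L^1_{loc}$ with $p^{-N}\geq2$, we reach $F_0(t)\in L^2_{loc}$, and (\ref{C4}) follows.

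\smallskip
{\it Step 4. A substitute for the domination principle.} Fix $0<t_1<T$.

\begin{claim}\label{Claim}
There is $C_1=C_1(n,p,m,t_1)$ such that
\[
\int_{D(x_0,1)}F_k(y,t)\,dy\leq C_1\eps_k\,w_{k+1}(x_0,t)\qquad(k\geq0,\ x_0\in\R^n,\ t\leq t_1).
\]
\end{claim}

To prove this, put $\eta=w_{k+1}(x_0,t)$, which we may assume finite. For $l\geq0$ let
\[
D_l=D(x_0,2-2^{-l}),\qquad d_l=\|\one_{D_l}F_{k+l}(t)\|_*.
\]
By (\ref{C4}), the sequence $(d_l)$ is bounded. Fix $l$ and $i$, and write $j=k+l$, $f=\one_{D_l}g_{j,i}$, $\bar f=\int_0^tf(s)\,ds$. Then $\|\bar f\|_*\leq d_l<\infty$. We have $\CK f\leq\CH g_{j,i}$, and $w_{j+1}$ is non-decreasing in time. So (\ref{En2}) and (\ref{C3}) give
\begin{align}\label{C5}
\|\bar f\|_*^2\leq2\eps_{j,i}\int\bar f\,w_{j+1}(t)\,dx.
\end{align}
Split $g_{j+1}$ into its parts inside and outside $D_{l+1}$. Use (\ref{Near}) for the first part, and Lemma \ref{Lem:Far} with $\rho=2^{-l-1}$ for the second. As $w_{j+1}\leq w_{k+1}$, we get
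\[
w_{j+1}(t)\leq e^{t\CB}\CB\big(\one_{D_{l+1}}F_{j+1}(t)\big)+C2^{nl}\eta\quad\text{on }D_l.
\]
Inserting this in (\ref{C5}) and using (\ref{En1}), we find that $\|\bar f\|_*\leq C_0\eps_{j,i}(d_{l+1}+2^{nl}\eta)$ with $C_0=C_0(n,t_1)$. Summation over $i$ yields
\[
d_l\leq C_0\eps_{k+l}\big(d_{l+1}+2^{nl}\eta\big)\qquad(l\geq0).
\]
We iterate this inequality. The remainder $C_0^L\eps_k\cdots\eps_{k+L-1}d_L$ tends to zero as $L\to\infty$, because $(d_l)$ is bounded and $\eps_l\to0$. Since $\eps_{k+l}\leq\eps_l$, we obtain
\[
d_0\leq\eps_k\eta\sum_{l\geq0}2^{nl}C_0^{l+1}\eps_1\cdots\eps_l.
\]
The series converges, and the second bound in (\ref{En1}) proves the claim.

\smallskip
{\it Step 5. Conclusion.} Let $\chi=\one_{D(0,1)}$. The operator $\CL$ is positive and commutes with convolution in $x$, and $\CL h(t)$ depends only on $h(s)$ for $s\leq t$. By (\ref{Near}) and Claim \ref{Claim},
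\[
\chi*w_k=\CL(\chi*F_k)\leq C_1\eps_k\,\CL w_{k+1}\qquad(t\leq t_1).
\]
By induction, the $N$-fold convolution $\chi^{*N}$ satisfies
\[
\chi^{*N}*w_0\leq C_1^N\eps_0\cdots\eps_{N-1}\,\CL^N\CH g\qquad(t\leq t_1).
\]
Also $\chi^{*N}\geq|D(0,\frac12)|^{N-1}$ on $D(0,\frac12)$. Fix $t'\in(t_1,T)$. Lemma \ref{Lem:Fact} gives, with $C$ independent of $N$,
\[
\int_{D(x,1/2)}w_0(y,t_1)\,dy\leq C^NN!\,\eps_0\cdots\eps_{N-1}\,\CH g(x,t').
\]
Since $k\eps_k\to0$, the right side tends to zero for a.e.\ $x$. Thus $w_0(t_1)=0$ a.e., and $g_0=0$ a.e.\ on $Q_{t_1}$. As $t_1<T$ was arbitrary, the proof is complete.\qed
\end{proof}

\begin{remark}\label{Rem:Wrong}
The example offered in \cite[Section 5]{K2} against comparison uses $u_1=y(t)w(x)$, where $w>0$ solves $\Delta w+V(x)w^p=0$, and $y'=y^p-y$ with $y(0)>1$. This function is taken there to be a supersolution. However,
\[
\partial_tu_1-\Delta\partial_tu_1-\Delta u_1-Vu_1^p=y'w+(y'+y-y^p)Vw^p=y'w<0.
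\]
So $u_1$ is a strict subsolution, and the example does not conflict with Theorem \ref{Thm:Comp}.
\end{remark}

The next result follows at once from Theorems \ref{Thm:Ex} and \ref{Thm:Comp} and Proposition \ref{Prop:Rep}.

\begin{theorem}[Well-posedness]\label{Thm:Uniq}
Let $0<p<1$ and $u_0\neq0$.
\begin{enumerate}
\item[(1)] For every $V\geq0$, problem (\ref{Heat}) has at most one solution, and problem (\ref{Main}) has at most one locally bounded solution.
\item[(2)] If $V$ is locally bounded or $n=1$, then (\ref{Main}) has at most one solution. If also $\int u_0\psi\,dx<\infty$, it has at most one weak solution, up to null sets.
\item[(3)] Under (\ref{H1}), problem (\ref{Main}) has exactly one weak solution. It is global and locally bounded.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponents in (\ref{H1}) cannot be improved, because $\CB(e^{|x|})\equiv\infty$ by (\ref{Basym}). This excludes $u_0=e^{|x|}$. Now let $V=e^{(1-p)|x|}$, and suppose that $u$ is a solution which is positive for $t>0$. Comparison with the subsolutions of Lemma \ref{Lem:Sub}, for unit balls $D$ and $V'=V\one_D$, gives $u\geq ct^qe^{|x|}$ for small $t$. Then $\CS(Vu^p)=\infty$ for $t>0$, a contradiction.
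\end{remark}

\section{Non-uniqueness of solutions; classification}\label{Sec:Zero}

We first take $u_0=0$. A solution $u$ is said to \emph{start at time} $\kappa$ if $u=0$ for $t\leq\kappa$ and $u>0$ for $t>\kappa$. Let
\[
\CA=\Big\{\kappa\in[0,T):\int_\kappa^t\!\!\int_{\R^n}V\,dx\,ds>0\ \text{ for all }t\in(\kappa,T)\Big\}.
\]

\begin{theorem}[Classification]\label{Thm:Class}
Let $0<p<1$ and $u_0=0$.
\begin{enumerate}
\item[(1)] Every non-trivial solution of (\ref{Main}) or (\ref{Heat}) starts at some time $\kappa\in\CA$.
\item[(2)] In each of the classes of solutions in Theorem \ref{Thm:Uniq} (1), (2), if $u$ starts no later than $v$, then $v\leq u$. In particular, a solution is determined by its starting time.
\item[(3)] Under (\ref{H1}), every $\kappa\in\CA$ is the starting time of a solution $u_\kappa$ of (\ref{Main}). Thus the weak solutions are exactly $0$ and the functions $u_\kappa$, $\kappa\in\CA$.
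\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\kappa$ be the supremum of those $t$ for which $Vu^p=0$ a.e.\ on $Q_t$. Since $u=\CS(Vu^p)$ is non-trivial, $\kappa<T$. The kernel of $\CS$ is strictly positive, so $u$ starts at $\kappa$. The definition of $\kappa$ shows that $\kappa\in\CA$.

(2) We have $u>0$ on $\{v>0\}$, so Theorem \ref{Thm:Comp} applies.

(3) Let $\overline u$ be the positive supersolution of Theorem \ref{Thm:Ex}, and let $V'=\min\{V,1\}$. Consider the subsolutions $z$ of Lemma \ref{Lem:Sub} with $D=D(0,R)$, $R\in\mathbb N$, and rational $t_1\in(\kappa,T)$. Theorem \ref{Thm:Comp}, for the potential $V'$, gives $z\leq\overline u$. Their supremum $\underline u$ therefore satisfies $\underline u\leq\overline u$ and $\underline u\leq\CM\underline u$. The iterates $\CM^j\underline u$ vanish for $t\leq\kappa$ and increase to a solution $u_\kappa\geq\underline u$. Since $\kappa\in\CA$, the function $\underline u$ does not vanish identically on $Q_t$ for any $t>\kappa$. So $u_\kappa$ starts at $\kappa$. The last assertion follows from (1), (2) and Proposition \ref{Prop:Rep}.\qed
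\end{proof}

If $V>0$ a.e., then $\CA=[0,T)$, and $u_\kappa$ is the maximal solution for the potential $V(x,t+\kappa)$, delayed by the time $\kappa$. This is the description given in \cite[Section 6]{K2}, now without the hypotheses imposed there.

Next we show that the assumptions (a), (b), (c) of Theorem \ref{Thm:Comp} cannot all be omitted.

\begin{theorem}[Non-uniqueness for singular potentials]\label{Thm:Counter}
Let $n\geq2$, $0<p<1$ and $T=1$. There is a potential $0\leq V\in L^1(Q_1)$, vanishing for $|x|\geq1$, for which (\ref{Main}) with $u_0\equiv1$ has two different solutions.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:Far} (1) and (\ref{Basym}), the kernel of $\CG(\tau)\CB$ is comparable to $\xi(|x|)$ for $|x|\leq2$ and $0\leq\tau\leq1$. For $j\geq1$ let
\[
A_j=\{x:2^j<\xi(|x|)\leq2^{j+1}\}\subset D(0,1).
\]
By Newton's theorem, the mean of $\xi(|x-y|)$ over the sphere $|y|=\rho$ is $\min\{\xi(|x|),\xi(\rho)\}$. Hence
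\begin{align}\label{Shell}
\CG(\tau)\CB\big(\one_{A_i}/|A_i|\big)\sim2^{\min\{i,j\}}\quad\text{on }A_j\qquad(0\leq\tau\leq1).
\end{align}

Let $N_k$, $k\geq1$, be positive integers with $N_{k+1}\geq2N_k$, to be chosen below. Put $J_k=\{N_k+1,\dots,2N_k\}$. Divide $(2^{-k},2^{1-k})$ into consecutive intervals $I_j$, $j\in J_k$, in increasing order of $j$. Define
\[
h_k=\frac{2^{-k}}{N_k}\sum_{j\in J_k}\frac{\one_{A_j\times I_j}}{|A_j||I_j|},\qquad h=\sum_{k\geq1}h_k\in L^1(Q_1),\qquad v=1+\CS h,\qquad V=\frac h{v^p}\leq h.
\]
On $A_j\times I_j$ with $j\in J_k$, the ordering of the time intervals and (\ref{Shell}) give
\[
\CS h_l=0\quad(l<k),\qquad\CS h_k\leq\frac{C2^{j-k}}{N_k},\qquad\CS h_l\sim2^{j-l}\quad(l>k).
\]
In particular $c2^{j-k}\leq v<\infty$ there. So $Vv^p=h$, and since $\CG(t)1=1$, the function $v$ is a solution.

Let $\theta_1=\frac12$, $\theta_{k+1}=\frac12\theta_k^{1/p}$, and $\overline u=1+\sum_k\theta_k\CS h_k$. On the same set $A_j\times I_j$,
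\[
\overline u/v\leq C\big(2^{k-N_k}+N_k^{-1}\big)+\theta_{k+1},
\]
where $C$ does not depend on the sequence $(N_k)$. Choose $N_k$ so large that the right side is at most $2\theta_{k+1}=\theta_k^{1/p}$. Then $V\overline u^p\leq\sum_k\theta_kh_k$, so $\overline u$ is a supersolution. Monotone iteration from $0$ gives a solution $u\leq\overline u\leq\frac12(1+v)$. Since $v>1$ for $t>0$, we have $u<v$ a.e.\qed
\end{proof}

\section{Asymptotic grow-up rates}\label{Sec:Asy}

Let $T=\infty$, let $\lambda\geq0$ be any locally bounded function, and let $R_0\geq1$, $c_0,C_0>0$. We assume that
\begin{align}
&c_0\lambda(t)|x|^\sigma\one_{\{|x|\geq R_0\}}\leq V(x,t)\leq C_0\lambda(t)\langle x\rangle^\sigma,&&\sigma>-n(1-p),\tag{H3}\label{H3}\\
&l_1|x|^a\one_{\{|x|\geq R_0\}}\leq u_0(x)\leq l_2\langle x\rangle^a,&&a>-n,\quad l_1\geq0,\quad u_0\neq0.\tag{H4}\label{H4}
\end{align}
By Theorem \ref{Thm:Uniq} there is a unique solution $u$. Define
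\[
\Sigma(x,t)=1+t+|x|^2,\qquad\Psi(x,t)=\int_0^t\lambda(s)\,\Sigma(x,t-s)^{\sigma/2}\,ds.
\]

\begin{theorem}[Two-sided estimate]\label{Thm:Two}
Assume (\ref{H3}) and (\ref{H4}). There are $c,C>0$, independent of $\lambda,l_1,l_2$, such that
\[
c\big(l_1\Sigma^{a/2}\one_{\{t\geq1\}}+\Psi^q\big)\leq u\leq C\big(l_2\Sigma^{a/2}+\Psi^q\big)\quad\text{on }Q_\infty.
\]
\end{theorem}

\begin{proof}
Fix $(x,t)$. For $0<s<t$ let $\pi_s$ be the probability measure defined by $\int f\,d\pi_s=\CG(t-s)\CB f(x)$. Put
\[
\phi(s)=\int_0^s\lambda(r)\Sigma(x,t-r)^{\sigma/2}\,dr,\qquad\text{so that }\phi(t)=\Psi(x,t).
\]

{\it Upper bound.} Let $w=l_2\Sigma^{a/2}+\Psi^q$. Lemma \ref{Lem:App} (1), with $d=\sigma q>-n$, and Minkowski's inequality give
\[
\|V(s)\|_{L^q(\pi_s)}\leq C\phi'(s),\qquad\|\Psi(s)\|_{L^q(\pi_s)}\leq C\phi(s)\leq C\Psi(x,t).
\]
Together with the case $d=a$ of that lemma, this shows that $\int w(s)\,d\pi_s\leq Cw(x,t)$. Since $1/q+p=1$, H\"older's inequality yields $\int V(s)w(s)^p\,d\pi_s\leq C\phi'(s)w(x,t)^p$. Integrating in $s$, we get
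\[
\CS(Vw^p)\leq C\Psi w^p\leq Cw.
\]
Also $\CG(t)u_0\leq Cw$. So $Mw$ is a positive supersolution when $M\geq C+CM^p$, and Theorem \ref{Thm:Comp} gives $u\leq Mw$.

{\it Lower bound.} Let $Y=Y(x,t-s)$ be the set in Lemma \ref{Lem:App} (2), so that $\pi_s(Y)\geq c$. For $y\in Y$ and $0\leq r\leq s$ we have $\Sigma(y,s-r)\sim\Sigma(x,t-r)$. Hence $\Psi(y,s)\geq c\phi(s)$ and $V(y,s)\geq c\phi'(s)$ on $Y$. It follows that
\[
\CS(V\Psi^{pq})(x,t)\geq c\int_0^t\phi^{q-1}\phi'\,ds=\frac cq\Psi(x,t)^q.
\]
So a small multiple of $\Psi^q$ is a subsolution with initial value $0$, and Theorem \ref{Thm:Comp} gives $u\geq c\Psi^q$. Finally, $u\geq\CG(t)u_0\geq cl_1\Sigma^{a/2}$ for $t\geq1$, again by Lemma \ref{Lem:App} (2).\qed
\end{proof}

\begin{remark}
Let $\sigma\geq0$, $a\geq\sigma q$ and $l_1>0$. Since $\Sigma(x,t)\leq\langle x\rangle^2(1+t)$, the weighted norm used in \cite{K2} satisfies
\[
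\|u(t)\|_{R,a}:=\sup_x\,(R^2+|x|^2)^{-a/2}u(x,t)\sim t^{a/2}+\Psi(0,t)^q\qquad(t\geq1).
\]
For $\lambda=(1+t)^\nu\log^b(e+t)$ with $\nu>-1$, this is
\[
\|u(t)\|_{R,a}\sim t^{a/2}+t^{a_c/2}(\log t)^{bq}\quad(t\geq2),\qquad a_c:=\frac{\sigma+2(\nu+1)}{1-p}.
\]
So the factor $t^\eps$ in the upper bounds of \cite[Section 7]{K2} is absent when $b=0$. When $b<0$ and $a<a_c$, the lower bound $t^{a_c/2}$ stated there needs the logarithmic correction.
\end{remark}

The comparison theorem for (\ref{Heat}) now identifies the limit itself.

\begin{theorem}[Limiting profile]\label{Thm:Prof}
Assume (\ref{H3}) and (\ref{H4}) with $\sigma,a\geq0$ and $\lambda=(1+t)^\nu$, $\nu>-1$. Suppose that $V/(t^\nu|x|^\sigma)\to1$ as $\min\{t,|x|\}\to\infty$, and that $u_0/|x|^a\to l_\infty$ as $|x|\to\infty$. Put
\[
\gamma=\max\{a,a_c\},\qquad V_\infty=\one_{\{a\leq a_c\}}\,t^\nu|x|^\sigma,\qquad U_0=\one_{\{a\geq a_c\}}\,l_\infty|x|^a.
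\]
Then (\ref{Heat}), with potential $V_\infty$ and initial value $U_0$, has a unique solution $U$ which is positive a.e.\ on $\{V_\infty>0\}$, and
\[
t^{-\gamma/2}u(\sqrt t\,x,t)\to U(x,1)\quad\text{as }t\to\infty,\text{ locally uniformly in }x.
\]
\end{theorem}

\begin{proof}
We use the half-relaxed limits of Barles and Perthame \cite{BP}. For $\ell\geq1$ let
\[
u_\ell=\ell^{-\gamma}u(\ell x,\ell^2t),\qquad u_{0,\ell}=\ell^{-\gamma}u_0(\ell x),\qquad V_\ell=\ell^{2-\gamma(1-p)}V(\ell x,\ell^2t).
\]
Then $u_{0,\ell}\to U_0$ and $V_\ell\to V_\infty$ locally uniformly for $x\neq0$, $t>0$. By the hypotheses and Theorem \ref{Thm:Two},
\begin{align}\label{P1}
u_{0,\ell}\leq l_2\langle x\rangle^a,\qquad V_\ell\leq C(1+t^\nu)\langle x\rangle^\sigma,\qquad u_\ell\leq C\Sigma^{\gamma/2}.
\end{align}
With the random variables of (\ref{Prob}) below, the equation for $u$ becomes
\begin{align}\label{P2}
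u_\ell(x,t)=\E\,u_{0,\ell}\Big(x+\ell^{-1}\sqrt{2\Theta^0_{\ell^2t}}\,Z\Big)+\int_0^t\E\,(V_\ell u_\ell^p)\Big(x+\ell^{-1}\sqrt{2\Theta^1_{\ell^2(t-s)}}\,Z,\,s\Big)ds.
\end{align}
If $\tau_\ell\to\tau>0$, then $\ell^{-2}\Theta^\iota_{\ell^2\tau_\ell}\to\tau$ in probability by the law of large numbers. By (\ref{Mom}), all moments of $\ell^{-2}\Theta^\iota_{\ell^2\tau}$ are bounded, uniformly for bounded $\tau$.

For $t>0$, let $\overline U(x,t)$ and $\underline U(x,t)$ be the upper and lower limits of $u_\ell(x',t')$ as $\ell\to\infty$ and $(x',t')\to(x,t)$. At $t=0$ set both equal to $U_0$. By (\ref{P1}), the random variables in (\ref{P2}) are uniformly integrable, and the integrand in $s$ is at most $C(1+s^\nu)$. Fatou's lemma and its reverse form show that $\underline U$ is a supersolution and $\overline U$ a subsolution of the limit problem.

If $a\leq a_c$, the bound $u\geq c\Psi^q$ gives $\underline U\geq ct^{a_c/2}$. Otherwise $V_\infty=0$. In both cases (\ref{H2}) holds, and Theorem \ref{Thm:Comp} yields $\overline U\leq\underline U$. Hence $u_\ell$ converges, locally uniformly for $t>0$, to a solution $U$ with the stated positivity. It is unique by Theorem \ref{Thm:Comp}. Evaluating $u_\ell$ at time $1$ with $\ell=\sqrt t$ completes the proof.\qed
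\end{proof}

\section{Appendix}

We prove the weighted estimates used in Section \ref{Sec:Asy}. For $\iota\in\{0,1\}$, let $\Theta=\Theta^\iota_\tau$ be the sum of $N+\iota$ independent exponential variables of mean one, where $N$ is an independent Poisson variable of mean $\tau$. Let $Z$ be an independent standard Gaussian vector in $\R^n$. By (\ref{Bj}),
\begin{align}\label{Prob}
\CG(\tau)\CB^\iota f(x)=\E\,\big(e^{\Theta\Delta}f\big)(x)=\E f\big(x+\sqrt{2\Theta}\,Z\big).
\end{align}
For $\zeta<1$ we have $\E e^{\zeta\Theta}=(1-\zeta)^{-\iota}e^{\tau\zeta/(1-\zeta)}$. The choices $\zeta=1/(2+2\tau)$ and $\zeta=-1$ give
\begin{align}\label{Mom}
\E\Theta^k\leq C_k(1+\tau)^k\quad(k\geq0),\qquad\mathbb P(\Theta\leq\tau/4)\leq e^{-\tau/4}.
\end{align}

\begin{lemma}\label{Lem:App}
Let $\iota\in\{0,1\}$, $x\in\R^n$ and $s,\tau\geq0$.
\begin{enumerate}
\item[(1)] If $d>-n$, then $\CG(\tau)\CB^\iota\big(\Sigma(\cdot,s)^{d/2}\big)(x)\leq C(n,d)\,\Sigma(x,s+\tau)^{d/2}$.
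\item[(2)] For $R_0\geq1$ there are $c,C>0$, depending only on $n$ and $R_0$, such that the set
\[
Y(x,\tau)=\big\{y:|y|\geq R_0,\ \Sigma(x,\tau)\leq|y|^2\leq C\Sigma(x,\tau)\big\}
\]
satisfies $\CG(\tau)\CB^\iota\one_{Y(x,\tau)}(x)\geq c$, provided that $\iota=1$ or $\tau\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $d\geq0$ this follows from (\ref{Prob}), (\ref{Mom}) and the triangle inequality. Let $-n<d<0$. Scaling to $\theta=1$ and splitting the convolution integral at $|y|=|x|/2$ gives the standard bound $e^{\theta\Delta}|\cdot|^d\leq C(\theta+|x|^2)^{d/2}$. Since $\Sigma(y,s)^{d/2}\leq\min\{(1+s)^{d/2},|y|^d\}$, it follows that
\[
e^{\theta\Delta}\big(\Sigma(\cdot,s)^{d/2}\big)(x)\leq C\Sigma(x,s+\theta)^{d/2}.
\]
Put $\theta=\Theta$. If $\Theta>\tau/4$, the right side is at most $C\Sigma(x,s+\tau)^{d/2}$. Otherwise it is at most $C(1+\tau)^{|d|/2}\Sigma(x,s+\tau)^{d/2}$, and this event has probability at most $e^{-\tau/4}$. Taking expectations proves (1).

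(2) The event $\Theta\geq(1+\tau)/8$ has probability bounded below. This follows from (\ref{Mom}) if $\tau\geq1$. If $\tau<1$ and $\iota=1$, it holds because $\Theta$ dominates an exponential variable. By Markov's inequality, the event $(1+\tau)/8\leq\Theta\leq C(1+\tau)$ still has probability at least $c$ when $C$ is large. Intersect it with the independent event that $Z\cdot x\geq0$ and $2R_0\leq|Z|\leq3R_0$. There $y=x+\sqrt{2\Theta}Z$ satisfies
\[
|x|^2+(1+\tau)R_0^2\leq|y|^2\leq C\Sigma(x,\tau),
\]
so $y\in Y(x,\tau)$.\qed
\end{proof}

\end{document}
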